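# Positivity of Energy and Uniqueness of the Vacuum in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski showed that his phase space condition $C_\flat$ makes the energetically accessible vacuum of a local theory unique and pure. We give a short, self-contained proof of this theorem in every dimension. The harmonic analysis of energy-decreasing operators and the compactness arguments of the known proof are replaced by one elementary commutator inequality. The same inequality shows that in three or more space dimensions the conclusion holds without any phase space condition.

## 1 Introduction

A finite amount of energy cannot excite infinitely many distant regions. A spatially homogeneous state which can be approximated by states of bounded energy should therefore be a vacuum. Whether only one vacuum arises in this way is a separate question. Its answer decides whether spatial averages of observables converge, and so it is the first step in the spectral theory of translation automorphisms developed in Dybalski's thesis [Dy09a].

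Theorem 3.3.4 of that thesis, singled out as the main result in the article [Dy09b], answers the question under a condition $C_\flat$ on coincidence measurements. It states that every energetically accessible state which is invariant along a spacelike ray equals one fixed vacuum $\omega_0$, and that $\omega_0$ is pure. We prove this statement in full as Theorem 3.2 below.

### 1.1 Vacuum Structure in Literature

The construction of vacuum states by large translations goes back to Borchers, Haag and Schroer [BHS63, Bo65]. It was carried out by Buchholz and Fredenhagen for massive particle representations [BF82], and by Buchholz and Wanzenberg under timelike asymptotic abelianness [BW92]. The approach through phase space conditions is due to Dybalski [Dy08, Dy09a, Dy09b].

The only earlier proof of the theorem known to us is the one in these last papers. In the numbering of [Dy09a], it has four stages.

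1. Compactness gives local normality of accessible states (Theorem 3.3.1, Lemma 3.1.2).
2. Buchholz's theorem on almost local, energy-decreasing operators [Bu90], followed by Fourier analysis, shows that an accessible state invariant along a spacelike ray is a vacuum (Theorems 1.6.1, 3.1.3).
3. A moment estimate identifies this vacuum with $\omega_0$ (Lemma 3.3.3 (a)).
4. A second moment estimate gives clustering (Lemma 3.3.3 (b)). Purity then follows from the general theory of vacuum states.

The depth of this proof lies in the second stage. Some such step is needed, because the ray may have a time component, whereas $C_\flat$ concerns only measurements at equal times.

We replace the first two stages by the observation that $e^{-i\theta S}He^{i\theta S}$ is positive for all real $\theta$. Expanded to second order in $\theta$, this shows that the state is stationary, which removes the time component of the ray. We keep Dybalski's counting argument from the third stage and prove it below. It yields both uniqueness and purity, so the second moment estimate is not needed.

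The variational idea is old. It underlies Bloch's theorem on the absence of currents (see [BaF20]) and the stationarity of passive states in the work of Pusz and Woronowicz [PW78]. Our contribution is to apply it to spacelike averages in states of bounded energy. In the proof of purity we also use, and write out, a classical analyticity argument of Borchers and Araki [Bo62, Ar64].

### 1.2 Overview of this Work

Sections 2 and 3 contain the entire proof. It uses no compactness, no local normality and no quoted theorem of quantum field theory. Section 4 is not needed for it and gives two further applications of the inequality.

### 1.3 Technical Background

Let $s\geq 1$. We consider an isotonous net of von Neumann algebras $\mathfrak A(\mathcal O)\subset B(\mathcal H)$, indexed by open bounded regions of $\mathbb R^{s+1}$. Elements of these algebras are called *local*, and $\mathfrak A$ is the $C^*$-algebra they generate. We assume:

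1. **Locality.** Algebras of spacelike separated regions commute.
2. **Covariance.** There is a strongly continuous unitary group $U(x)=e^{i(Hx^0-\vec P\vec x)}$ with $U(x)\mathfrak A(\mathcal O)U(x)^*=\mathfrak A(\mathcal O+x)$.
3. **Spectrum condition.** The joint spectrum of $(H,\vec P)$ lies in the cone $p^0\geq|\vec p|$.

The thesis also assumes Lorentz covariance and irreducibility of $\mathfrak A$. We never use the former, and use the latter only where stated. We write $A(x)=U(x)AU(x)^*$, and $A(t)$, $A(\vec x)$ for time and space translates.

**Accessible states.** Let $P_E$ be the spectral projection of $H$ for $[0,E]$, and put $\|A\|_E=\|P_EAP_E\|$. Let $\mathcal T_E$ be the space of normal functionals with $\varphi=\varphi(P_E\,\cdot\,P_E)$, and $\mathcal T_{E,1}$ its unit ball. A state $\omega$ on $\mathfrak A$ is *(energetically) accessible* if it lies in the weak\* closure of some $\mathcal T_{E,1}$. Its translates are then accessible too, and

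$$|\omega(A)|\leq\|A\|_E,\qquad A\in\mathfrak A. \tag{1.1}$$

**Vacuum states.** A *vacuum* is a translation invariant, locally normal state whose GNS representation satisfies the spectrum condition.

**Smooth operators.** We call $A$ *smooth* if it is local and $x\mapsto A(x)$ is $C^\infty$ in norm. Its derivatives $\partial_\mu A$ are again smooth, and we write $\dot A=\partial_0A$.

For local $A$ and $f\in C_0^\infty(\mathbb R^{s+1})$, the weak integral $A(f)=\int f(x)A(x)\,dx$ is smooth. By the spectrum condition $x\mapsto U(x)P_E$ is norm continuous, so $\|A(f)-A\|_E\to0$ as $f$ runs through an approximate identity. Smooth operators are thus dense in $\mathfrak A$ for each seminorm $\|\cdot\|_E$. By (1.1), two accessible states which agree on smooth operators are equal.

## 2 Positivity of Energy and Stationary States

In this section we show that an accessible state which is periodic in a spacelike direction does not change in time. The tool is the following inequality, whose proof uses only $H\geq0$.

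**Lemma 2.1.** *For every smooth, self-adjoint $S$ and every $E\geq0$,*

$$\|\dot S\|_E^2\leq 2E\,\|[S,\dot S]\|. \tag{2.1}$$

**Proof.** Let $\Psi\in P_E\mathcal H$ be a unit vector and let $V=e^{i\theta S}$, $\theta\in\mathbb R$. By Duhamel's formula $t\mapsto V(t)$ is norm differentiable, with $\dot V=i\int_0^\theta e^{i(\theta-\tau)S}\dot Se^{i\tau S}d\tau$. Differentiating $e^{itH}V\Psi=V(t)e^{itH}\Psi$ at $t=0$ shows that $V\Psi$ is in the domain of $H$ and that

$$V^*HV\Psi=H\Psi+\int_0^\theta e^{-i\tau S}\dot Se^{i\tau S}\Psi\,d\tau .$$

Since $\|e^{-i\tau S}\dot Se^{i\tau S}-\dot S\|\leq|\tau|\,\|[S,\dot S]\|$, we get

$$0\leq(V\Psi|HV\Psi)\leq E+\theta\,(\Psi|\dot S\Psi)+\tfrac12\theta^2\|[S,\dot S]\|$$

for all real $\theta$. Hence $(\Psi|\dot S\Psi)^2\leq2E\|[S,\dot S]\|$. As $\dot S$ is self-adjoint, the supremum over $\Psi$ gives (2.1). $\Box$

We apply this inequality to averages along a spacelike vector $a$,

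$$Q_n=\frac1n\sum_{k=1}^nA(ka). \tag{2.2}$$

**Proposition 2.2.** *An accessible state $\omega$ which is invariant under translation by a spacelike vector $a$ is invariant under time translations.*

**Proof.** Let $A$ be smooth and self-adjoint. By locality there is an $L$ such that $[A(ka),\dot A(la)]=0$ for $|k-l|>L$. Therefore $\|[Q_n,\dot Q_n]\|\leq 2(2L+1)\|A\|\|\dot A\|/n$. Invariance, (1.1) and (2.1) give

$$|\omega(\dot A)|^2=|\omega(\dot Q_n)|^2\leq2E\,\|[Q_n,\dot Q_n]\|\longrightarrow0 .$$

Applying this to $A(t)$, we find that $t\mapsto\omega(A(t))$ is constant. So $\omega$ agrees with its time translates on smooth operators, and hence everywhere. $\Box$

## 3 Condition $C_\flat$: Uniqueness and Purity of the Vacuum

We first recall the hypothesis from [Dy09a, Section 3.3]. Fix an accessible vacuum $\omega_0$ and a double cone $\mathcal O$, and put $\mathfrak A_{\rm c}(\mathcal O)=\mathfrak A(\mathcal O)\cap\ker\omega_0$. Let $\Gamma_{N,\delta}$ be the set of $(\vec x_1,\dots,\vec x_N)\in\mathbb R^{Ns}$ such that $\mathcal O+(0,\vec x_i)$ and $\mathcal O+(t,\vec x_j)$ are spacelike separated whenever $i\neq j$ and $|t|<\delta$.

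The map $\Pi^{\rm c}_{E,N,\delta}$ sends $(\varphi,\vec x_1,\dots,\vec x_N)\in\mathcal T_E\times\Gamma_{N,\delta}$ to the $N$-linear form

$$(A_1,\dots,A_N)\mapsto\varphi\big(A_1(\vec x_1)\cdots A_N(\vec x_N)\big)$$

on $\mathfrak A_{\rm c}(\mathcal O)$. Its *$\varepsilon$-content* is the largest number of forms in the image of $\mathcal T_{E,1}\times\Gamma_{N,\delta}$ whose mutual norm distances exceed $\varepsilon$.

> **Condition $C_\flat$.**
>
> (a) There is an accessible vacuum $\omega_0$ for which all the maps $\Pi^{\rm c}_{E,N,\delta}$ are compact, that is, norm limits of maps of finite rank.
>
> (b) For each $E\geq0$ there is an $N_0(E)$ such that, for $N>N_0(E)$ and every $\varepsilon>0$, the $\varepsilon$-content of $\Pi^{\rm c}_{E,N,\delta}$ tends to $1$ as $\delta\to\infty$.

The image contains the zero form. So if the $\varepsilon$-content is $1$, every form in the image has norm at most $\varepsilon$. For $N>N_0(E)$ and $A\in\mathfrak A_{\rm c}(\mathcal O)$, part (b) therefore gives

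$$\eta(\delta):=\sup_{\Gamma_{N,\delta}}\|A(\vec x_1)\cdots A(\vec x_N)\|_E\longrightarrow0\qquad(\delta\to\infty). \tag{3.1}$$

Apart from the existence of $\omega_0$, this is all we use of $C_\flat$. The next lemma is Dybalski's counting argument, applied to equally spaced points.

**Lemma 3.1.** *Assume $C_\flat$. Let $A$ be local and self-adjoint with $\omega_0(A)=0$, and form $Q_n$ with $a=(0,\vec a)\neq0$. Then $\omega(Q_n^2)\to0$ for every accessible state $\omega$.*

**Proof.** Choose $E$ as in (1.1), a double cone in which $A$ is localized, and an even $N>N_0(E)$. Given $\delta$, there is an $L$ such that $(k_1\vec a,\dots,k_N\vec a)\in\Gamma_{N,\delta}$ whenever $|k_i-k_j|>L$ for all $i\neq j$. At most $N^2(2L+1)n^{N-1}$ of the $n^N$ terms of $Q_n^N$ violate this requirement. By Jensen's inequality and (1.1),

$$\omega(Q_n^2)^{N/2}\leq\omega(Q_n^N)\leq\eta(\delta)+\frac{N^2(2L+1)}{n}\|A\|^N .$$

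Let $n\to\infty$ and then $\delta\to\infty$. $\Box$

Both parts of the main theorem follow from this one limit.

**Theorem 3.2** ([Dy09a, Theorem 3.3.4]). *Assume Condition $C_\flat$.*

*(a) If an accessible state $\omega$ is invariant under the translations along some spacelike ray, then $\omega=\omega_0$. In particular, there is exactly one translation invariant accessible state, and it is a vacuum (Condition $V$ of the thesis).*

*(b) The state $\omega_0$ is pure.*

**Proof.** (a) Let $(a^0,\vec a)$ be a spacelike vector on the ray, so that $\vec a\neq0$. By Proposition 2.2, $\omega$ is also invariant under $(0,\vec a)$. For $A$ and $Q_n$ as in Lemma 3.1,

$$\omega(A)^2=\omega(Q_n)^2\leq\omega(Q_n^2)\longrightarrow0 .$$

Taking $A=B-\omega_0(B)I$ gives $\omega(B)=\omega_0(B)$ for every local self-adjoint $B$. Hence $\omega=\omega_0$.

(b) Let $\pi$ be the GNS representation of $\omega_0$, with cyclic invariant vector $\Omega$ and Hamiltonian $H_0\geq0$. For $T\in\pi(\mathfrak A)'$ and $B\in\mathfrak A$, commuting $T^*$ past $\pi(B(t))$ gives

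$$(T\Omega|e^{itH_0}\pi(B)\Omega)=(\Omega|\pi(B)e^{-itH_0}T^*\Omega).$$

The left side has a bounded holomorphic extension to the upper half-plane, and the right side to the lower one. By the theorems of Morera and Liouville, both are constant. Since $\Omega$ is cyclic, $T\Omega$ is invariant under time translations. The forward cone meets $\{p^0=0\}$ only at the origin, so $T\Omega$ is invariant under all translations.

For $A$ and $Q_n$ as in Lemma 3.1, we now have

$$|(T\Omega|\pi(A)\Omega)|=|(T\Omega|\pi(Q_n)\Omega)|\leq\|T\|\,\omega_0(Q_n^2)^{1/2}\longrightarrow0,$$

because $\omega_0$ is accessible. These vectors $\pi(A)\Omega$ span a dense subspace of $\Omega^\perp$, so $T\Omega\in\mathbb C\Omega$. As $\Omega$ is separating for $\pi(\mathfrak A)'$, the operator $T$ is a scalar. Thus $\pi$ is irreducible and $\omega_0$ is pure. $\Box$

The ergodic theorem for space translations follows as in the thesis. We state it for the averages $\bar A_R=|B_R|^{-1}\int_{B_R}A(\vec x)\,d^sx$ over balls $B_R\subset\mathbb R^s$ centered at the origin.

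**Corollary 3.3.** *If $C_\flat$ holds and $\mathfrak A$ is irreducible, then $\bar A_R\to\omega_0(A)I$ weakly as $R\to\infty$, for every $A\in\mathfrak A$.*

**Proof.** Along any universal subnet of $R\to\infty$, all the $\bar A_R$ converge weakly. By locality the limits commute with $\mathfrak A$, so they have the form $\omega(A)I$. The state $\omega$ is invariant under space translations. It is accessible, being the limit of the states $A\mapsto(\Psi|\bar A_R\Psi)$ for a unit vector $\Psi\in P_E\mathcal H$. By Theorem 3.2, $\omega=\omega_0$. $\Box$

## 4 Further Consequences of Positivity of Energy

In this section Condition $C_\flat$ is not assumed. For $u=(1,\vec v)$ with $|\vec v|\leq1$, the generator $H_u=H-\vec v\vec P$ of translations along $u$ satisfies $0\leq H_u\leq2H$. The proof of Lemma 2.1 therefore gives

$$\|\partial_uS\|_E^2\leq4E\,\|[S,\partial_uS]\|. \tag{4.1}$$

These vectors $u$ span $\mathbb R^{s+1}$. In particular, the state in Proposition 2.2 is invariant under *all* translations.

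**Lemma 4.1.** *For smooth $A$ there is a constant $c_A$ such that*

$$\Big\|\int d^sx\,h(\vec x)\,\partial_\mu A(\vec x)\Big\|_E\leq c_A\sqrt E\,\|h\|_2$$

*for all $\mu\in\{0,\dots,s\}$, all $E\geq 0$ and all bounded measurable $h$ of compact support.*

**Proof.** By linearity we may take $A$ self-adjoint and $h$ real, and replace $\partial_\mu$ by $\partial_u$. By locality, $k(\vec x)=\|[A,\partial_uA(\vec x)]\|$ is bounded and compactly supported. For $S=\int h(\vec x)A(\vec x)\,d^sx$ we have

$$\|[S,\partial_uS]\|\leq\iint|h(\vec x)|\,k(\vec y-\vec x)\,|h(\vec y)|\,d^sx\,d^sy\leq\|k\|_1\|h\|_2^2 .$$

Now apply (4.1). $\Box$

### 4.1 Vacuum Structure in Three or More Space Dimensions

Uniqueness of the accessible vacuum is expected in physical spacetime [Dy08]. We are not aware of an earlier derivation from the general postulates alone.

**Theorem 4.2.** *Let $s\geq3$ and let $\mathfrak A$ be irreducible. Then there is an accessible vacuum $\omega_0$ for which statements (a) and (b) of Theorem 3.2 hold. Moreover, for smooth $A$,*

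$$\|\bar A_R-\omega_0(A)I\|_E\leq c'_A\sqrt E\,R^{1-s/2}. \tag{4.2}$$

**Proof.** Let $\omega_0$ be one of the limit states constructed in the proof of Corollary 3.3; that construction did not use $C_\flat$. It is accessible and invariant under space translations, hence under all translations.

*Convergence and uniqueness.* For smooth $A$, rescaling to the unit ball gives

$$\frac{d}{dR}\bar A_R=\frac1{|B_R|}\sum_{j=1}^s\int_{B_R}\frac{x^j}{R}\,\partial_jA(\vec x)\,d^sx .$$

By Lemma 4.1, the seminorm $\|\cdot\|_E$ of this derivative is at most $s\,c_A\sqrt E\,|B_R|^{-1/2}$. This is integrable at infinity because $s\geq3$, and (4.2) follows. A state $\omega$ as in (a) is translation invariant, so $\omega(A)=\omega(\bar A_R)\to\omega_0(A)$ for smooth $A$. Thus $\omega=\omega_0$.

*Local normality.* By density of the smooth operators, the left side of (4.2) tends to zero for every $A\in\mathfrak A$. On each local algebra, $\omega_0$ is therefore the pointwise limit of a sequence of normal states. Such a limit is normal, since the predual of a von Neumann algebra is weakly sequentially complete [Ta, Corollary III.5.2].

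It follows that the translations in the GNS representation $(\pi,\Omega)$ are strongly continuous. The vectors $\pi(A)\Omega$ with $A$ smooth form a dense invariant subspace of the domains of the generators, hence a core for each of them.

*Spectrum condition.* Let $m$ be the bottom of the spectrum of $H_u$. For smooth $A$ and a unit vector $\Psi$ in the domain of $H_u$,

$$-i(\Psi|A^*\partial_uA\,\Psi)=(A\Psi|(H_u-m)A\Psi)-(A\Psi|A(H_u-m)\Psi).$$

The real part is at least $-\|A\|^2\|(H_u-m)\Psi\|$. Replace $A$ by $A(\vec x)$, average over $B_R$ and pass to the limit. Since $\|(H_u-m)\Psi\|$ can be made arbitrarily small, $\operatorname{Re}\big(-i\omega_0(A^*\partial_uA)\big)\geq0$. This number is the expectation, in the vector $\pi(A)\Omega$, of the GNS generator along $u$. All these generators are thus positive, and $\omega_0$ is a vacuum.

*Purity.* Let $A$ be smooth and self-adjoint with $\omega_0(A)=0$, and choose $E$ so that (1.1) holds for $\omega_0$. For $F>E$,

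$$\|\bar A_RP_E\|\leq\|\bar A_R\|_F+F^{-1}\|H\bar A_RP_E\|\leq\|\bar A_R\|_F+F^{-1}\big(E\|A\|+\|\dot A\|\big).$$

Letting $R\to\infty$ and then $F\to\infty$, we obtain $\omega_0(\bar A_R^2)\leq\|\bar A_RP_E\|^2\to0$. The proof of Theorem 3.2 (b) now applies, with smooth $A$ and with $\bar A_R$ in place of $Q_n$. $\Box$

### 4.2 Square-Integrability of Local Observables

Lemma 4.1 also controls the momentum transfer of observables, for any $s\geq1$.

**Theorem 4.3.** *For every local $A$, every $E\geq0$ and every $\mu\in\{0,\dots,s\}$,*

$$\sup_{\varphi\in\mathcal T_{E,1}}\ \sup_{x^0\in\mathbb R}\ \int d^sx\,\big|\partial_\mu\varphi(A(x))\big|^2<\infty .$$

**Proof.** Since $\mathcal T_{E,1}$ is translation invariant, we may set $x^0=0$. For smooth $A$ the claim follows from Lemma 4.1 by $L^2$ duality.

In general, choose $f\in C_0^\infty$ so far along an approximate identity that the map $\psi\mapsto\int f(x)\,\psi(U(x)\cdot U(x)^*)\,dx$ on $\mathcal T_E$ is within $\frac12$ of the identity in norm. This map has an inverse of norm at most $2$. So $\varphi(A(x))=\psi(A(f)(x))$ for some $\psi\in\mathcal T_E$ with $\|\psi\|\leq2$, and $A(f)$ is smooth. $\Box$

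By Plancherel's theorem, the Fourier transform of $\vec x\mapsto\varphi(A(\vec x))$ is square-integrable with the weight $|\vec p|^2$. Buchholz [Bu90] obtained the weight $|\vec p|^{s+1+\varepsilon}$; see [He14] for refinements of his estimates. In the language of the thesis, every local observable has infrared order at most $2$. The massless free field attains this value [Dy09a, Theorem 2.2.5].

Triviality of the point-continuous subspace [Dy09a, Theorem 2.3.1] also follows. Its hypothesis provides a Schwartz function $g$ with $\int g=1$ and the following property: for local $A\in\ker\omega_0$, the bounded functions $G_\varphi(\vec x)=\int g(t)\varphi(A(t,\vec x))\,dt$ are integrable, uniformly in $\varphi\in\mathcal T_{E,1}$. They are then bounded in $L^2$. By Theorem 4.3, the difference $\varphi(A(\vec x))-G_\varphi(\vec x)$ has $L^2$ norm at most $c\int|t\,g(t)|\,dt$. Hence $\vec x\mapsto\varphi(A(\vec x))$ is square-integrable uniformly in $\varphi$, which is the assertion of that theorem.

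## 5 Conclusions and Outlook

The proof separates the roles of the assumptions. Locality and positivity of energy make an accessible state stationary as soon as it is invariant along a spacelike ray. The coincidence condition serves only to show that the second moments of spatial averages vanish, and this gives both uniqueness and purity. For $s\geq3$ that property is automatic.

We have not treated the existence of particles, or the verification of the phase space conditions in models, which make up other parts of [Dy09a]. Nor have we treated relaxation to the vacuum under timelike translations, whose proof in the thesis uses compactness and a regularity condition on Lorentz transformations. In view of Theorem 4.2, it is natural to ask how much of these two assumptions is needed in physical spacetime.
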